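\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\title{The Optimal Soundness of $k$-Query PCPs with Perfect Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistically checkable proof (PCP) has \emph{perfect completeness} if a correct proof is never rejected. We determine how small the soundness of such a PCP for $\NP$ can be when the verifier reads $k$ bits adaptively.

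For every large $k$ we construct a $k$-query PCP with perfect completeness and soundness $\frac{k+5\log k}{2^k}$. By a recent algorithm of Makarychev, soundness $\frac{k-C\log k}{2^k}$, for a suitable constant $C$, would give $\NP=\RP$. The best previously published PCP with perfect completeness, due to Huang, has soundness $2^{\tilde O(k^{1/3})}/2^k$. Our construction uses the Unique Games Theorem. It also uses a general method of independent interest, which removes a sufficiently small completeness error from any PCP with one additional query and essentially no loss in soundness.
\end{abstract}

\section{Introduction}
The PCP theorem says that a proof of an $\NP$ statement can be checked by reading a constant number of its bits. A basic quantitative question is how much confidence $k$ bits can give. The verifier tosses $O(\log n)$ coins and reads $k$ bits of the proof. It is \emph{adaptive} if a location may depend on the bits already read, and \emph{non-adaptive} otherwise. It is judged by two parameters.
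\begin{itemize}
\item \textbf{Completeness $c$:} every true statement has a proof that is accepted with probability at least $c$.
\item \textbf{Soundness $s$:} no proof of a false statement is accepted with probability more than $s$.
\end{itemize}
We write $\PCP_{c,s}[k]$ for the class of languages with such a verifier, adaptivity being allowed.

The case $c=1$, called \emph{perfect completeness}, has lagged far behind the case $c=1-\eps$. One reason is that the best constructions add noise to defeat Gaussian elimination, and noise makes correct proofs fail. Another is that many of them start from Unique Games, which are easy when satisfiable. Bhangale, Khot and Thiruvenkatachari~\cite{BKT17} gave a dictatorship test with perfect completeness and soundness $\frac{2k+1}{2^k}$. They named two tasks on the way to a PCP: making the test as sound as possible, and composing it with an outer PCP. We carry out both for adaptive verifiers. All logarithms are to base $2$.

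\begin{theorem}\label{thm:main}
For every sufficiently large $k$,
\[
\NP\subseteq\PCP_{1,s}[k]\qquad\text{for } s=\frac{k+5\log k}{2^k}.
\]
On the other hand, there is a constant $C$ such that $\PCP_{1,s}[k]\subseteq\RP$ for all large $k$ and all $s\le\frac{k-C\log k}{2^k}$.
\end{theorem}

The second statement follows at once from Makarychev's algorithm~\cite{Mak26}, and the first is our contribution. Together they locate the optimal soundness within a factor $1+O(\log k/k)$, unless $\NP=\RP$. For general $k$, our bound also improves on the best one we know of with completeness $1-\eps$, which is $(k+O(k^{0.525}))/2^k$~\cite{AM09,OAI26a}.

Our way of obtaining perfect completeness does not depend on how the PCP was built. Its simplest form is the following.

\begin{theorem}\label{thm:one}
For every $k\ge3$ and $\delta>0$ there is an $\eps>0$ such that, for all $s$,
\[
\PCP_{1-\eps,\,s}[k]\subseteq\PCP_{1,\,\max(s,\,8/2^k)+\delta}[k+1].
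\]
\end{theorem}

\begin{remark}
The extra query in Theorem~\ref{thm:one} costs a factor of two in the tradeoff. Applied to Chan's PCP~\cite{Chan16}, the theorem gives perfect completeness and soundness $2k/2^k+\delta$ with $k=2^m\ge8$ queries. This does not use the Unique Games Theorem~\cite{OAI26a}, whereas Theorem~\ref{thm:main} does.

Our verifiers use adaptivity in an essential way. We do not prove these bounds for non-adaptive verifiers, such as those considered in~\cite{BKT17}.
\end{remark}

\subsection{Previous Work}
For $k=3$, Guruswami, Lewin, Sudan and Trevisan~\cite{GLST98} used adaptivity to obtain perfect completeness together with the soundness $1/2+\eps$ of H{\aa}stad's PCP~\cite{Has01}. Theorem~\ref{thm:main} is an analogue of their result for large $k$.

With imperfect completeness, Samorodnitsky and Trevisan~\cite{ST00} reached soundness $2^{O(\sqrt k)}/2^k$. Under the Unique Games Conjecture they later reached $2k/2^k$~\cite{ST09}, which Austrin and Mossel~\cite{AM09} improved to $(k+O(k^{0.525}))/2^k$. Chan~\cite{Chan16} obtained $(k+1)/2^k+\eps$ unconditionally for $k=2^m-1$. The conjecture has since been proved~\cite{OAI26a}. Bakshi~\cite{Bak26} and Makarychev~\cite{Mak26} showed that Boolean Max-$k$-CSP can be approximated within $(1-o(1))k/2^k$.

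With perfect completeness, H{\aa}stad and Khot~\cite{HK05} gave adaptive and non-adaptive PCPs with soundness $2^{O(\sqrt k)}/2^k$. Huang~\cite{Hua14} improved this to $2^{\tilde O(k^{1/3})}/2^k$. More was known for dictatorship tests. Chen~\cite{Che09} gave an adaptive test with soundness $O(k^3)/2^k$. Tamaki and Yoshida~\cite{TY15} and then~\cite{BKT17} gave non-adaptive tests with soundness $\frac{2k+3}{2^k}$ and $\frac{2k+1}{2^k}$. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM21} obtained a PCP with soundness $\frac{2k+1}{2^k}+\eps$ under the Rich $2$-to-$1$ Conjecture. The recent hardness theorem for satisfiable $2$-to-$1$ games~\cite{OAI26b} does not provide that richness.

The closest predecessor of Theorem~\ref{thm:one} is due to Bafna and Vyas~\cite{BV19}. They remove the completeness error from any PCP with a constant gap, using $O(\log n)$ additional queries. We need the error to be small, and use one.

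\subsection{Proof Overview}
Suppose that a correct proof fails only an $\eps$ fraction of the tests. We let the prover offer an \emph{excuse} for each failed test. An excuse is a list of literals over a separate set of variables, and each test has six possible excuses. The lists are laid out on an expander so that \emph{any} sparse set of tests can be excused simultaneously. On the other hand, under every assignment, almost all lists have only about half of their literals true. Each query spent on checking an excuse therefore halves the chance that a dishonest prover survives. The layout borrows from bit-probe data structures for sparse sets~\cite{BMRV02,AF09} and from expander codes~\cite{SS96}. The verifier learns from one bit of the proof whether to run the test or to check an excuse. Since this bit is shared by many tests, it cannot be tailored to the outcome of a single one. This gives Theorem~\ref{thm:one}.

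Theorem~\ref{thm:main} cannot afford that bit, so we use bits that the test has to read anyway. Our test begins by reading $d-1\approx\log k$ \emph{guards}, stopping at the first $+1$. If it stops at level $j$, it goes on to a subtest with about $k/2^j$ accepting leaves. A dishonest prover may choose $j$, but all choices give him the same chance, about $k/2^k$. The extra bit and the excuses are placed at the very end of the line of guards, where they displace only $O(1)$ leaves. To send a failed test there, the honest prover overwrites its guards. This diverts other tests as well, but only towards the excuses, and it increases the number of tests to be excused only by a constant factor.

The test is composed with Unique Games as in~\cite{AM09,AH13}. Because the test is a decision tree, the distribution of queries must be pairwise independent only along each accepting path. This freedom lets us work without Hadamard matrices and gives the error term $O(\log k)$.

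\section{Organization}
Section~\ref{sec:prelim} collects the results that we use. Section~\ref{sec:test} constructs the verifier, and Section~\ref{sec:analysis} analyzes it and proves both theorems. Two lemmas are deferred to Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
Bits take values in $\{-1,+1\}$, and a literal is true if its value is $+1$.

\subsection{Verifiers}
A $k$-query verifier computes from its input, in polynomial time, a nonempty list of decision trees of depth at most $k$ over the bits of the proof. It then runs a uniformly random tree from the list. An explicit distribution on polynomially many trees can be rounded to such a list, of length a power of two. Rounding adds no new trees and has an arbitrarily small constant error in total variation. In particular, it preserves perfect completeness.

\begin{theorem}[\cite{Mak26}]\label{thm:alg}
Boolean Max-$k$-CSP has a randomized polynomial-time algorithm whose expected value is at least $(1-O(\log k/k))\,k/2^k$ times the optimum.
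\end{theorem}

\subsection{Unique Games}
A unique game is a bipartite graph $(U,V,E)$ with an alphabet $\Sigma$ and a permutation $\pi_e$ of $\Sigma$ for each edge. A labeling $a$ satisfies $e=(u,v)$ if $a(v)=\pi_e(a(u))$. The value of the game is the largest fraction of edges satisfied by a labeling.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26a}}]\label{thm:ug}
For every $\xi\in(0,1/2)$ there is a deterministic polynomial-time reduction from 3SAT to unique games over a fixed alphabet. Satisfiable formulas give value at least $1-\xi$, and unsatisfiable formulas give value at most $\xi$.
\end{theorem}

\subsection{Influences and Pairwise Independence}
For a function $f$ on a product space, with Efron--Stein decomposition $f=\sum_If_I$, let
\[
\Inf_a^{\le t}(f)=\sum_{I\ni a,\ |I|\le t}\|f_I\|_2^2 .
\]
This is a convex function of $f$. If $|f|\le1$, each $\Inf_a^{\le t}(f)$ is at most $1$, and their sum is at most $t$.

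\begin{theorem}[{\cite{Mos10}; see \cite[Section 2.3]{AM09}}]\label{thm:mossel}
Let $\mu$ be a pairwise independent distribution on $\{\pm1\}^m$ with full support, and let $\eta>0$. There are $\tau,t>0$ such that the following holds for every finite set $\Sigma$. Draw $(x^1_a,\dots,x^m_a)\sim\mu$ independently for each $a\in\Sigma$. If $f_1,\dots,f_m:\{\pm1\}^\Sigma\to[-1,1]$ satisfy $\Inf_a^{\le t}(f_i)<\tau$ for all $i$ and $a$, with influences taken under the law of $x^i$, then
\[
\Big|\E\prod_if_i(x^i)-\prod_i\E f_i(x^i)\Big|\le\eta .
\]
\end{theorem}
The cited statement is for $[0,1]$-valued functions. The form above follows by writing $f_i=2\cdot\frac{1+f_i}2-1$ and expanding the product.

\subsection{Expanders}
A \emph{$(T,\lambda)$-expander} is a symmetric matrix $A$ of nonnegative integers, with all row sums equal to $T$, such that $\|Af\|_2\le\lambda T\|f\|_2$ whenever $f$ has mean zero. We view it as a multigraph.

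\begin{fact}[see \cite{HLW06,Din07}]\label{fact:exp}
For every $\lambda>0$ there are arbitrarily large constants $T$ such that, for every $n\ge1$, a $(T,\lambda)$-expander on $n$ vertices can be constructed in time polynomial in $n$. Any two vertex sets $P,P'$ of such a graph satisfy
\[
\mathbf 1_P^{\top}A\,\mathbf 1_{P'}\le T|P||P'|/n+\lambda T\sqrt{|P||P'|}.
\]
\end{fact}

\section{A Query Efficient PCP}\label{sec:test}

\subsection{The Decision Tree}
Let $k$ be large, and set
\[
K=\lceil k+4\log k+8\rceil,\qquad d=\lfloor\log K\rfloor-3,\qquad r=\lceil3\log K\rceil .
\]
Thus $8\le K/2^d<16$. For $j\in[d]$, let $n_j$ be the largest even integer not exceeding $K/2^j$, and let $N=\sum_jn_j$. Then $N>K-16-2d$. For large $k$ we have $4d\le4\log k-11$, so $K\ge k+4d+19$ and
\begin{equation}\label{eq:N}
N\ge k+2d+3 .
\end{equation}

For each $j\in[d]$ fix a set $Q_j\subseteq\{\pm1\}^r$ with
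\begin{equation}\label{eq:Q}
|Q_j|=n_j,\qquad Q_j=-Q_j,\qquad\Big|\sum_{w\in Q_j}w_aw_b\Big|\le K^{2/3}\quad\text{for all }a\ne b .
\end{equation}
To find one, take $n_j/2$ random points and their negatives. Two of these points coincide with probability at most $K^2/2^r\le1/K$. By Hoeffding's inequality, the last condition fails with probability at most $2r^2e^{-K^{1/3}/2}$.

The tree $\calT$ has three kinds of input bits:
\begin{itemize}
\item \emph{guards} $S_1,\dots,S_{d-1}$;
\item a block $Y^j$ of $r$ bits for each $j\in[d]$;
\item a block $X^{j,w}$ of $k-j-r$ bits for each $j\in[d]$ and $w\in Q_j$.
\end{itemize}

\begin{tcolorbox}[colback=white]
\textbf{Tree $\calT$}
\begin{enumerate}
\item Read $S_1,S_2,\dots$ until a guard equals $+1$. Let $J$ be its index, or $J=d$ if there is none.
\item Read $Y^J$, and call the result $w$. Reject if $w\notin Q_J$.
\item Read $X^{J,w}$, and accept if all its bits are $+1$.
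\end{enumerate}
\end{tcolorbox}

The tree has $N$ accepting paths, one for each pair $(j,w)$ with $w\in Q_j$. After step 1, such a path reads $k-j$ bits.

\subsection{The Distribution \texorpdfstring{$\calD$}{D}}
\begin{lemma}\label{lem:dist}
For large $k$ there is a rational distribution $\calD$ on the inputs of $\calT$ with the following properties.
\begin{enumerate}
\item No guard is constant, and every other bit is uniform.
\item $\calT$ accepts with probability $1$.
\item For each accepting path, the bits that it reads are pairwise independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that two uncorrelated bits are independent.

\emph{The guards.} Draw them independently, with $\Pr[S_j=+1]=p_j:=n_j/\sum_{i\ge j}n_i$. Then $\Pr[J=j]=n_j/N$ for every $j\in[d]$. For $j<d$ put $a=K/2^j\ge16$. We have $7a/8\le n_j\le a$ and $3a/8\le\sum_{i>j}n_i\le a$, so $p_j\in[1/4,3/4]$.

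\emph{The blocks $Y^j$.} Draw them independently given the guards. If $J=j$, let $Y^j$ be uniform on $Q_j$. Otherwise let $Y^j=y$ with probability
\[
2^{-r}\Big(1-\sum_{a<b}\frac{\sigma_{ab}}{N-n_j}\,y_ay_b\Big),\qquad\text{where }\sigma_{ab}=\sum_{w\in Q_j}w_aw_b .
\]
This is a probability distribution by \eqref{eq:Q}, because $N-n_j\ge K/3\ge r^2K^{2/3}$ for large $k$. Both conditional laws are invariant under $y\mapsto-y$. Hence each bit of $Y^j$ is uniform and independent of the guards. For $a<b$,
\[
\E[Y^j_aY^j_b]=\frac{n_j}N\cdot\frac{\sigma_{ab}}{n_j}-\frac{N-n_j}N\cdot\frac{\sigma_{ab}}{N-n_j}=0 .
\]

\emph{The blocks $X^{j,w}$.} Draw them independently given all the bits above. Fix $(j,w)$ and put $\kappa=k-j-r$. Let $A$ be the event that $J=j$ and $Y^j=w$, so that $\Pr[A]=1/N$.

Let $Z_1,\dots,Z_\ell$ be the bits read in steps 1 and 2 on the path $(j,w)$, normalized to have mean $0$ and variance $1$. They are orthonormal and bounded by $\sqrt3$. On $A$ they take constant values $\zeta_1,\dots,\zeta_\ell$. Define
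\[
\Phi=1+\sum_i\zeta_iZ_i,\qquad\Lambda=1+\sum_i\zeta_i^2,\qquad\beta=\frac{N\mathbf 1_A-\Phi}{N-\Lambda}.
\]
Since $\Lambda\le1+3j+r$, inequality \eqref{eq:N} gives $N-\Lambda\ge\kappa+2$. On $A$ we have $\Phi=\Lambda$, so $\beta=1$. Off $A$ we have $|\beta|\le(1+3\ell)/(N-\Lambda)\le1$. From $\E\Phi=1$, $\E[\Phi Z_i]=\zeta_i$ and $\E\Phi^2=\Lambda$ we get
\begin{equation}\label{eq:beta}
\E\beta=0,\qquad\E[\beta Z_i]=0,\qquad\E\beta^2=\frac{N-2\Lambda+\Lambda}{(N-\Lambda)^2}\le\frac1{\kappa+2}.
\end{equation}

We choose a value $W\in\{-\kappa,-\kappa+2,\dots,\kappa\}$ with conditional mean $\kappa\beta$. We then let $X^{j,w}$ be a uniformly random string whose bits sum to $W$. On $A$ this forces $W=\kappa$, so all the bits are $+1$. Each bit has conditional mean $\beta$. By \eqref{eq:beta} it is therefore uniform and independent of each $Z_i$.

Two distinct bits of the block have correlation $(\E W^2-\kappa)/(\kappa(\kappa-1))$, so it remains to arrange that $\E W^2=\kappa$. If $W$ is obtained by randomly rounding $\kappa\beta$ to one of the two nearest allowed values, its conditional variance is at most $1$, and
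\[
\E W^2\le\frac{\kappa^2}{\kappa+2}+1\le\kappa .
\]
If instead $W$ takes only the values $\pm\kappa$, then $\E W^2=\kappa^2\ge\kappa$. A suitable mixture of these two rules gives $\E W^2=\kappa$. All the probabilities involved are rational.
\end{proof}

Without the variables $Z_i$, the last step is the known construction of pairwise independent bits that all equal $+1$ with probability about $1/k$~\cite{BGP12,DM13}.

\subsection{Guarded Verifiers}
We now isolate what our transformation needs from a PCP.

\begin{definition}
Let $d\ge1$ and $k\ge d+3$. A \emph{$(k,d)$-guarded verifier} has a proof divided into disjoint parts $G_1,\dots,G_{d-1},G_*$, and picks a test $h$ uniformly from a list $H$. A test specifies locations $v_j(h)\in G_j$ for $j<d$. It also specifies, for each $j\in[d]$, a decision tree $\calT_j(h)$ over $G_*$ of depth at most $k-j$. The verifier reads $v_1(h),v_2(h),\dots$ until it sees $+1$. Its \emph{exit} $J$ is the index of that location, or $d$ if there is none. It then runs $\calT_J(h)$.

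The verifier has \emph{exit soundness $(s,\eps)$} if, for every input outside the language, every proof and every $j\in[d]$,
\[
\Pr[J=j\text{ and the verifier accepts}]\le s\cdot\Pr[J=j]+\eps .
\]
\end{definition}

At exit $d$ such a verifier makes at most $k-1$ queries. A $(k,1)$-guarded verifier is simply a verifier with $k-1$ queries.

\begin{lemma}\label{lem:compose}
Let $k$ be large, and let $K$ and $d$ be as in Section 4.1. For every $\eps>0$, 3SAT has a $(k,d)$-guarded verifier with completeness $1-\eps$ and exit soundness $(K/2^k,\eps)$.
\end{lemma}

The next lemma provides the excuses.

\begin{lemma}\label{lem:excuse}
For every $\eta\in(0,1/2)$ there are integers $L,D$, a number $\eps_0>0$, and a polynomial-time algorithm with the following property. Given a finite set $H$, the algorithm assigns to each \emph{item} $(h,e)\in H\times[D]$ six lists of $L$ literals, over a common set of variables, so that the following hold.
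\begin{enumerate}
\item For every $B\subseteq H$ with $|B|\le\eps_0|H|$, there is an assignment under which each item of $B\times[D]$ has a list whose literals are all true.
\item Under every assignment, at most an $\eta$ fraction of the items have a list with more than $(1/2+\eta)L$ true literals.
\end{enumerate}
\end{lemma}

\subsection{The Verifier}
Let $\calV$ be any $(k,d)$-guarded verifier, with list of tests $H$, and let $\delta\in(0,1)$. Put $\eta=\delta/(4k)$. Take $L,D,\eps_0$ and the lists from Lemma~\ref{lem:excuse}, and take $T$ from Fact~\ref{fact:exp} with $\lambda=\eta$.

For $j<d$, divide $H$ into \emph{level-$j$ classes} according to the location $v_j(h)$. At level $d$, let all of $H$ be a single class. Place a $(T,\eta)$-expander on every class, and call the union of the expanders at level $j$ the \emph{level-$j$ graph}.

The new proof consists of:
\begin{itemize}
\item the part $G_*$ of the old proof;
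\item one bit, called the \emph{cell} $(j,g)$, for each $j\in[d]$ and $g\in H$;
\item three \emph{choice bits} for each item in $H\times[D]$;
\item an assignment to the variables of Lemma~\ref{lem:excuse}.
\end{itemize}
The cells replace the old guards.

\begin{tcolorbox}[colback=white]
\textbf{Verifier $\calV'$}
\begin{enumerate}
\item Pick $h\in H$ uniformly. For each $j\in[d]$, independently pick a random neighbor $g_j$ of $h$ in the level-$j$ graph.
\item Read the cells $(1,g_1),(2,g_2),\dots$ until one equals $+1$. If this happens at level $j$, run $\calT_j(h)$ and return its verdict.
\item If all $d$ cells equal $-1$, pick $e\in[D]$ uniformly and read the choice bits of $(h,e)$. Reject unless they name one of the six lists of this item.
\item Read $k-d-3$ independent uniformly random literals of that list, and accept if all are true.
\end{enumerate}
\end{tcolorbox}

Every run makes at most $k$ queries. Besides $h$, the verifier makes only a constant number of random choices, each from a set of constant size.

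\section{Analysis of the Verifier}\label{sec:analysis}
\begin{proposition}\label{prop:main}
Let $\eps=\min\{\eta,\ \eps_0/(1+T^2)^d\}$, a number that depends only on $k,d,\delta$. If $\calV$ has completeness $1-\eps$ and exit soundness $(s,\eps)$, then $\calV'$ has perfect completeness and soundness at most $\max(s,2^{d+3-k})+\delta$.
\end{proposition}

\subsection{Completeness}
Let $\pi$ be a proof that $\calV$ accepts with probability at least $1-\eps$. Let $B_0\subseteq H$ be the set of tests that reject $\pi$. Write $\Gamma_j(\cdot)$ for the set of neighbors in the level-$j$ graph, and define
\[
F_j=\Gamma_j(B_{j-1}),\qquad B_j=B_{j-1}\cup\Gamma_j(F_j)\qquad(j=1,\dots,d).
\]
Then $|B_d|\le(1+T^2)^d|B_0|\le\eps_0|H|$.

We build the new proof as follows. Copy $G_*$ from $\pi$. If $g\in F_j$, set the cell $(j,g)$ to $-1$. Otherwise set it to $\pi(v_j(g))$ when $j<d$, and to $+1$ when $j=d$. Use Lemma~\ref{lem:excuse}(1) with $B=B_d$ to assign the remaining variables. Let the choice bits of each item in $B_d\times[D]$ name a list whose literals are all true.

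Consider a run in which the first $+1$ is read at level $j$. Then $g_j\notin F_j$, and hence $h\notin B_{j-1}$. In particular $h\notin B_0$. Moreover $g_i\notin F_i$ for every $i<j$, since otherwise $h\in B_i\subseteq B_{j-1}$. So none of the cells read was overwritten. Since $v_i(g_i)=v_i(h)$ for $i<d$, the verifier $\calV$ takes exit $j$ on the test $h$ and the proof $\pi$. As $h\notin B_0$, the tree $\calT_j(h)$ accepts.

Now consider a run in which all $d$ cells equal $-1$. A cell at level $d$ equals $-1$ only if it was overwritten. So $g_d\in F_d$ and $h\in B_d$, and steps 3 and 4 accept. Thus every run accepts.

\subsection{Soundness}
Fix an input outside the language and an arbitrary proof. Put $\theta=(1/2+\eta)^{k-d-3}$. For $h\in H$ and $c\in\{\pm1\}^d$, define $\Psi(h,c)\in[0,1]$ as follows. If the first $+1$ of $c$ is at position $j$, then $\Psi(h,c)$ is $1$ if $\calT_j(h)$ accepts and $0$ if it rejects. If $c$ has no $+1$, then $\Psi(h,c)=\theta$.

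By Lemma~\ref{lem:excuse}(2), for all but an $\eta$ fraction of the items, step 4 accepts with probability at most $\theta$ whichever list is named. So, if $c$ denotes the vector of values of the cells $(j,g_j)$,
\begin{equation}\label{eq:s1}
\Pr[\calV'\text{ accepts}]\le\E\Psi(h,c)+\eta .
\end{equation}

Given $h$, the bits $c_j$ are independent. Let $q_j(h)=\Pr[c_j=+1\mid h]$. Let $\bar q_j(h)$ be the fraction of tests $g$ in the level-$j$ class of $h$ whose cell $(j,g)$ is $+1$. Expansion within each class, followed by Cauchy--Schwarz, gives $\E_h|q_j(h)-\bar q_j(h)|\le\eta$. Given $h$, let $\bar c$ have independent bits with $\Pr[\bar c_j=+1\mid h]=\bar q_j(h)$. Coupling the two vectors bit by bit yields
\begin{equation}\label{eq:s2}
\E\Psi(h,c)\le\E\Psi(h,\bar c)+d\eta .
\end{equation}

For $j<d$, the number $\bar q_j(h)$ depends only on the location $v_j(h)$, and $\bar q_d$ is a constant. We can therefore generate $\bar c$ from a random proof $\pi$ for $\calV$. Keep $G_*$, and set each guard location independently to $+1$ with the probability attached to its class. Draw one more independent bit $\phi$, equal to $+1$ with probability $\bar q_d$. For every $h$, the vector
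\[
\big(\pi(v_1(h)),\dots,\pi(v_{d-1}(h)),\phi\big)
\]
has the law of $\bar c$, because the parts $G_j$ are disjoint.

Fix $\pi$ and $\phi$, and split the expectation over $h$ according to the exit $J$ of $\calV$. By exit soundness, each exit $j<d$ contributes at most $s\Pr[J=j]+\eps$. The same holds for exit $d$ if $\phi=+1$. If $\phi=-1$, exit $d$ contributes $\theta\Pr[J=d]$. Hence
\begin{equation}\label{eq:s3}
\E\Psi(h,\bar c)\le\max(s,\theta)+d\eps .
\end{equation}
Finally, $\theta\le2^{d+3-k}+k\eta$. Combining \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} gives
\[
\Pr[\calV'\text{ accepts}]\le\max(s,2^{d+3-k})+(k+1+2d)\eta\le\max(s,2^{d+3-k})+\delta .
\]
This proves Proposition~\ref{prop:main}.\qed

\subsection{Proofs of the Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
A $k$-query verifier with soundness $s$ is a $(k+1,1)$-guarded verifier with exit soundness $(s,0)$. Apply Proposition~\ref{prop:main}, noting that $2^{1+3-(k+1)}=8/2^k$.
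\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $d$ from Section 4.1 and put $\delta=2^{-k}$. Take $\eps$ from Proposition~\ref{prop:main}, and then $\calV$ from Lemma~\ref{lem:compose}. Since $2^{d+3}\le K$, the verifier $\calV'$ for 3SAT has perfect completeness and soundness at most $(K+1)/2^k$. For large $k$ this is less than $(k+5\log k)/2^k$.

For the second statement we use Trevisan's reduction~\cite{Tre98}. Given a verifier, write one conjunction of at most $k$ literals for every accepting path of every tree in its list. The number of conjunctions that a proof satisfies is its acceptance probability times the length of the list. On an input in the language, Theorem~\ref{thm:alg} therefore finds a proof whose expected acceptance probability is at least $(k-O(\log k))/2^k$. For a suitable $C$ this is at least $s+2^{-k}$. So with probability at least $2^{-k}$ the proof found is accepted with probability more than $s$, which we can check in polynomial time. This never happens on an input outside the language. Repeating a constant number of times gives an $\RP$ algorithm.
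\end{proof}

\section{Proofs of Lemmas~\ref{lem:compose} and~\ref{lem:excuse}}\label{sec:proofs}

\subsection{Composing the Tree with Unique Games}
We follow the reduction of Austrin and Mossel~\cite{AM09}, with two changes. The tables for the guards are not folded, and Theorem~\ref{thm:mossel} is applied to one accepting path at a time.

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
We may assume $\eps<1$. Number the input bits of $\calT$ from $1$ to $R$. Let $\calD'$ be obtained from $\calD$ by resampling each bit from its marginal, independently, with a fixed positive rational probability at most $\eps/(4R)$. Then $\calD'$ has full support and the same marginals as $\calD$. It is still pairwise independent along each accepting path.

Choose $\tau$ and $t$ so that Theorem~\ref{thm:mossel} holds with error $\eps/(4K)$ for the marginal of $\calD'$ on every subset of every accepting path. Take a unique game from Theorem~\ref{thm:ug} with
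\[
\xi=\min\Big\{\frac{\eps}{4R},\ \frac{\eps\tau^2}{16KRt}\Big\}.
\]

The proof contains a table $f_{v,i}:\{\pm1\}^\Sigma\to\{\pm1\}$ for each $v\in V$ and $i\in[R]$. The tables for the guard $S_j$ form the part $G_j$, and all other tables form $G_*$. The tables in $G_*$ are folded: only one entry of each pair $\{x,-x\}$ is stored, and $f_{v,i}(-x)=-f_{v,i}(x)$.

The verifier picks $u\in U$ with probability proportional to its degree, and then independent uniform edges $e_i=(u,v_i)$ for $i\in[R]$. For each $a\in\Sigma$ it independently draws $(x^1_a,\dots,x^R_a)\sim\calD'$. It runs $\calT$ on the bits
\[
b_i=f_{v_i,i}(x^i\circ\pi_{e_i}^{-1}),
\]
reading only those that $\calT$ asks for. Apart from the rounding of its distribution, which we do last, this is a $(k,d)$-guarded verifier.

\emph{Completeness.} Take a labeling $a(\cdot)$ of value at least $1-\xi$, and let $f_{v,i}(x)=x_{a(v)}$. Each $e_i$ is a uniform edge, so all of them are satisfied with probability at least $1-R\xi$. In that case $(b_i)_i=(x^i_{a(u)})_i$ is a sample from $\calD'$. By Lemma~\ref{lem:dist}(2), the verifier accepts with probability at least $1-\eps/2$.

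\emph{Soundness.} Suppose that the game has value at most $\xi$. Define
\[
g_{u,i}(x)=\E_{e=(u,v)}f_{v,i}(x\circ\pi_e^{-1}).
\]
Call $u$ \emph{bad} if $\Inf_a^{\le t}(g_{u,i})\ge\tau$ for some $a$ and $i$. Let $\rho$ be the probability that the verifier picks a bad $u$.

Give each bad $u$ such a label $a$. By convexity, at least a $\tau/2$ fraction of the edges $e=(u,v)$ at $u$ have $\Inf^{\le t}_{\pi_e(a)}(f_{v,i})\ge\tau/2$. Give each $v$ a random label among those with degree-$t$ influence at least $\tau/2$ in one of its tables, if there are any. There are at most $2Rt/\tau$ such labels. The expected value of this labeling is at least $\rho\tau^2/(4Rt)$. Hence $\rho\le\eps/(4K)$.

Let $I$ be a subset of an accepting path that contains a bit $i_0$ other than a guard. By folding and Lemma~\ref{lem:dist}(1), $\E g_{u,i_0}(x^{i_0})=0$ for every $u$. Applying Theorem~\ref{thm:mossel} to each $u$ that is not bad, we obtain
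\begin{equation}\label{eq:char}
\Big|\E\prod_{i\in I}b_i\Big|=\Big|\E_u\E\prod_{i\in I}g_{u,i}(x^i)\Big|\le\frac\eps{4K}+\rho\le\frac\eps{2K}.
\end{equation}

The indicator that the verifier follows the accepting path $(j,w)$ is a product of factors $(1\pm b_i)/2$. Expand this product. The absolute values of the coefficients sum to $1$. The terms that involve only guards, including the constant term, have total expectation $2^{-(k-j)}\Pr[J=j]$. All other terms are bounded by \eqref{eq:char}. Summing over the $n_j\le K/2^j$ choices of $w$ gives
\[
\Pr[J=j\text{ and the verifier accepts}]\le\frac K{2^k}\Pr[J=j]+\frac\eps2 .
\]
Finally, round the distribution of tests to a uniform list, with error at most $\eps/4$ in total variation. This leaves completeness at least $1-\eps$ and exit soundness $(K/2^k,\eps)$.
\end{proof}

\subsection{Constructing the Excuses}
We first find a system of constant size with three lists per item. We then place a copy of it at each vertex of an expander.

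\begin{lemma}\label{lem:inner}
For every $\alpha\in(0,1/2)$ there are $L$ and $\gamma\in(0,1)$ such that, for all large $D$, one can give each of $D$ items three lists of $L$ literals with the following properties.
\begin{enumerate}
\item For every set of at most $\gamma D$ items, there is an assignment under which each of them has a list whose literals are all true.
\item Under every assignment, at most $\alpha D$ items have a list with more than $(1/2+\alpha)L$ true literals.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ with $3e^{-2\alpha^2L}\le\alpha/2$, and put $M=\lfloor\alpha^2D/(6L)\rfloor$. For large $D$ we have $D/M\le\Delta:=12L/\alpha^2$. Each item has $3L$ slots, one for each literal of its three lists. Take $3L$ disjoint blocks of $M$ variables, one block for each slot position. Fill every slot of every item independently with a uniform variable from its block and a uniform sign.

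Fix an assignment. The literals are then true independently, each with probability $1/2$. By Hoeffding's inequality, an item has a list with more than $(1/2+\alpha)L$ true literals with probability at most $\alpha/2$. More than $\alpha D$ items do so with probability at most $e^{-\alpha^2D/2}$. There are $2^{3LM}\le2^{\alpha^2D/2}$ assignments, so property 2 fails with probability less than $1/2$ when $D$ is large.

For property 1, choose $\gamma\le1/\Delta$ with $e\,8^L\Delta^{3/2}\gamma^{1/2}\le1/4$. Consider a set $I$ of $a$ items, where $1\le a\le\gamma D\le M$, and reveal its $3La$ slots in order. Call a slot a \emph{repeat} if its variable has already appeared. Whatever the earlier slots hold, this has probability at most $a/M$. So the probability that some such $I$ has at least $3|I|/2$ repeats is at most
\[
\sum_{1\le a\le\gamma D}\Big(\frac{eD}a\Big)^a2^{3La}\Big(\frac aM\Big)^{3a/2}
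\le\sum_{1\le a\le\gamma D}\Big(e\,8^L\Delta^{3/2}\sqrt{a/D}\Big)^a\le\frac13 .
\]
Fix an outcome in which this does not happen and property 2 holds.

Let $I$ be a nonempty set of at most $\gamma D$ items. The number of its slots that share a variable with another of its slots is at most twice the number of repeats, and so is less than $3|I|$. Some item of $I$ therefore has at most two such slots. One of its three lists then consists of distinct variables that occur in no other slot of $I$. Remove this item, satisfy the remaining items by induction, and then set the variables of that list to make all its literals true. This proves property 1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excuse}]
Take $L$ and $\gamma$ from Lemma~\ref{lem:inner} with $\alpha=\eta/2$, and put $\eps_0=\gamma^2/2$. By Fact~\ref{fact:exp}, choose a constant $D$ that is large enough for Lemma~\ref{lem:inner} and for which $(D,\gamma/2)$-expanders of all sizes can be constructed. The system of Lemma~\ref{lem:inner} has constant size and can be found by exhaustive search.

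Let $A$ be such an expander on $H$. Form the bipartite multigraph with a copy of $H$ on each side and $A_{hh'}$ edges between the left vertex $h$ and the right vertex $h'$. Identify the item $(h,e)$ with the $e$-th edge at the left vertex $h$. At each of the $2|H|$ vertices place a copy of the constant-size system, on fresh variables, whose items are the $D$ incident edges. Each edge receives three lists from each of its endpoints.

Under any assignment, each vertex has at most $\alpha D$ edges with a list, at that vertex, containing more than $(1/2+\alpha)L$ true literals. The total is at most $2\alpha D|H|=\eta D|H|$, which proves property 2.

For property 1, let $E_0$ be a nonempty set of at most $\eps_0D|H|$ edges. We claim that some vertex meets at least one and at most $\gamma D$ of them. Suppose not. Let $P$ and $P'$ be the sets of left and right vertices that meet $E_0$, and put $z=\sqrt{|P||P'|}$. Then
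\[
|E_0|>\gamma D\max(|P|,|P'|)\ge\gamma Dz,
\]
and consequently $z<\gamma|H|/2$. But Fact~\ref{fact:exp} gives
\[
|E_0|\le Dz^2/|H|+\gamma Dz/2<\gamma Dz,
\]
a contradiction.

Start with $E_0=B\times[D]$. Repeatedly take a vertex given by the claim, assign to it the edges of $E_0$ that it meets, and delete them from $E_0$. No vertex is taken twice. So every item of $B\times[D]$ is assigned to one of its endpoints, and no vertex receives more than $\gamma D$ items. Applying Lemma~\ref{lem:inner}(1) separately at each vertex gives the required assignment.
\end{proof}

{\small
\begin{thebibliography}{BMRV02}
\bibitem[AF09]{AF09} N. Alon and U. Feige. On the power of two, three and four probes. SODA, 2009.
\bibitem[AH13]{AH13} P. Austrin and J. H{\aa}stad. On the usefulness of predicates. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem[AM09]{AM09} P. Austrin and E. Mossel. Approximation resistant predicates from pairwise independence. \emph{Comput. Complexity}, 2009. arXiv:0802.2300.
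\bibitem[Bak26]{Bak26} A. Bakshi. On the approximability of Boolean Max-$k$-CSP. arXiv:2608.05331, 2026.
\bibitem[BGP12]{BGP12} I. Benjamini, O. Gurel-Gurevich and R. Peled. On $K$-wise independent distributions and Boolean functions. Preprint, 2012.
\bibitem[BKLM21]{BKLM21} M. Braverman, S. Khot, N. Lifshitz and D. Minzer. An invariance principle for the multi-slice, with applications. FOCS, 2021.
\bibitem[BKT17]{BKT17} A. Bhangale, S. Khot and D. Thiruvenkatachari. An improved dictatorship test with perfect completeness. arXiv:1702.04748, 2017.
\bibitem[BMRV02]{BMRV02} H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh. Are bitvectors optimal? \emph{SIAM J. Comput.}, 2002.
\bibitem[BV19]{BV19} M. Bafna and N. Vyas. Imperfect gaps in Gap-ETH and PCPs. CCC, 2019.
\bibitem[Cha16]{Chan16} S. O. Chan. Approximation resistance from pairwise-independent subgroups. \emph{J. ACM}, 2016.
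\bibitem[Che09]{Che09} V. Chen. A hypergraph dictatorship test with perfect completeness. RANDOM, 2009. arXiv:0811.1922.
\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.
\bibitem[DM13]{DM13} A. De and E. Mossel. Explicit optimal hardness via Gaussian stability results. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem[GLST98]{GLST98} V. Guruswami, D. Lewin, M. Sudan and L. Trevisan. A tight characterization of NP with 3 query PCPs. FOCS, 1998.
\bibitem[H{\aa}s01]{Has01} J. H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 2001.
\bibitem[HK05]{HK05} J. H{\aa}stad and S. Khot. Query efficient PCPs with perfect completeness. \emph{Theory Comput.}, 2005.
\bibitem[HLW06]{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. AMS}, 2006.
\bibitem[Hua14]{Hua14} S. Huang. Approximation resistance on satisfiable instances for predicates with few accepting inputs. \emph{Theory Comput.}, 2014.
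\bibitem[Mak26]{Mak26} Y. Makarychev. Sharp analysis of Gaussian rounding for Boolean Max $k$-CSP. arXiv:2608.07800, 2026.
\bibitem[Mos10]{Mos10} E. Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.}, 2010.
\bibitem[Ope26a]{OAI26a} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
\bibitem[Ope26b]{OAI26b} OpenAI. Perfect completeness for 2-to-1 games. Preprint, github.com/openai/math, September 2026.
\bibitem[SS96]{SS96} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 1996.
\bibitem[ST00]{ST00} A. Samorodnitsky and L. Trevisan. A PCP characterization of NP with optimal amortized query complexity. STOC, 2000.
\bibitem[ST09]{ST09} A. Samorodnitsky and L. Trevisan. Gowers uniformity, influence of variables, and PCPs. \emph{SIAM J. Comput.}, 2009.
\bibitem[Tre98]{Tre98} L. Trevisan. Parallel approximation algorithms by positive linear programming. \emph{Algorithmica}, 1998.
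\bibitem[TY15]{TY15} S. Tamaki and Y. Yoshida. A query efficient non-adaptive long code test with perfect completeness. \emph{Random Structures Algorithms}, 2015.
\end{thebibliography}
}
\end{document}
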